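\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,mathrsfs,tikz-cd}
\usepackage[shortlabels]{enumitem}
\setlist{nosep}
\setlist[enumerate]{label=\textup{(\roman*)}}
\usepackage{hyperref}

\newcommand{\sO}{\mathscr{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
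\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\title{Higher direct images of snc ideal sheaves\\ and fractional canonical twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the higher direct images of the ideal sheaf of a simple normal
crossing divisor, and of the log canonical sheaf, are invariant under every
proper birational equivalence that preserves log canonical places. The base is
any noetherian scheme, and no conjecture on Macaulayfication or resolution is
assumed. The theorem allows real coefficients, and it implies the conjecture of
Bernasconi and Koll\'ar that Grauert--Riemenschneider vanishing holds over snc
pairs. Over a perfect field we show that the two sheaves are the endpoints of a
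family of birational invariants attached to the fractional canonical divisors
$\theta K$ with $0\le\theta\le1$. This range is optimal.
\end{abstract}

\section{Introduction}

The cohomology of the structure sheaf does not distinguish between nonsingular
birational models of a variety. In characteristic $0$ this goes back to Hironaka
\cite{Hir64}. Chatzistamatiou and R\"ulling proved it for proper birational
equivalences of smooth varieties over a perfect field \cite{CR11}, and for
projective birational morphisms of excellent regular schemes \cite{CR15}.
Amazeen treated schemes smooth over an excellent Dedekind domain \cite{Ama26}.

This article concerns the corresponding problem for pairs. All schemes are
noetherian. We fix a commutative diagram
\begin{equation}\label{eq:setup}
\begin{tikzcd}[row sep=small]
 & Z\arrow[dl,"r"']\arrow[dr,"s"] & \\
X\arrow[dr,"f"'] & & Y\arrow[dl,"g"]\\
 & S &
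\end{tikzcd}
\end{equation}
in which $X$ and $Y$ are regular, $f$ and $g$ are separated and of finite type,
and $r$ and $s$ are proper and birational. Treating one component at a time, we
take $X,Y,Z$ to be integral, with function field $K$. Whenever $\omega_X$ and
$\omega_Y$ appear, they are invertible sheaves with
$r^!\omega_X\simeq s^!\omega_Y$, such as the canonical sheaves induced by a
dualizing complex on $S$.

\begin{definition}
A reduced divisor $\Delta=\sum D_j$ on a regular scheme $X$ has \emph{simple
normal crossings} (is \emph{snc}) if every intersection $\bigcap_{j\in J}D_j$ is
empty or regular of codimension $|J|$. The components of these intersections,
for $J\neq\emptyset$, are the \emph{strata} of $(X,\Delta)$.
\end{definition}

Blowing up a stratum can change the cohomology of $\sO_X(-\Delta)$ if $\Delta$
is replaced by its strict transform. The theory of rational pairs
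\cite[\S2.5]{Kol13} therefore uses \emph{thrifty} morphisms. These are
isomorphisms over the generic points of the strata of the snc locus of the
target, and at the generic points of the strata of the snc locus of the source
\cite[Def.~1.9]{God22}.

Godfrey's main theorem \cite[Thm.~1.12]{God22} asserts that
\begin{equation}\label{eq:godfrey}
Rf_*\sO_X(-\Delta_X)\simeq Rg_*\sO_Y(-\Delta_Y)
\quad\text{and}\quad
Rf_*\omega_X(\Delta_X)\simeq Rg_*\omega_Y(\Delta_Y)
\end{equation}
for snc divisors with $r_*^{-1}\Delta_X=s_*^{-1}\Delta_Y$, provided that $r$ and
$s$ are thrifty, $S$ is excellent, and a conjecture on normal Macaulayfications
holds. Normal Macaulayfications have since been constructed by MacBrough
\cite{Mac26}. However, the argument of \cite{God22} also uses
\cite[Thm.~1.4]{Kov}, according to which a projective birational morphism from a
normal Cohen--Macaulay scheme to a regular scheme has no higher direct images of
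the structure sheaf. That statement fails in every dimension at least $3$
\cite{IY24}, so a different method is needed. An attempt through correspondences
is discussed in \cite[App.~A]{God23}.

We prove \eqref{eq:godfrey} unconditionally, with a weaker hypothesis in place
of thriftiness. A \emph{valuation on $X$} will mean a nontrivial valuation
$v\colon K^\times\to\ZZ$ together with a center on $X$. By properness, $X$, $Y$
and $Z$ have the same valuations. For an $\RR$-Cartier divisor $D$ on any of
them, $v(D)$ is defined using local equations at the center.

\begin{definition}\label{def:lc}
Let $\eta$ be the generic point of a stratum of an snc pair $(X,\Delta)$, and
let $x_1,\dots,x_c$ be equations of the components of $\Delta$ through $\eta$.
For $w\in\ZZ_{>0}^c$, the \emph{monomial valuation} with weights $w$ is the one
whose valuation ideals in $\sO_{X,\eta}$ are $(x^a\mid w\cdot a\ge m)$. These
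valuations, for all $\eta$ and $w$, are the \emph{lc places} of $(X,\Delta)$.
\end{definition}

Thrifty equivalences preserve lc places. So does the blowup of a stratum when
the exceptional divisor is added to the boundary. Our main result is the
following.

\begin{theorem}\label{thm:main}
In the situation \eqref{eq:setup}, let $0\le\theta<1$. If $\theta>0$, assume
that $S$ is of finite type over a perfect field, and let $K_X$ and $K_Y$ be the
divisors of one rational top form. Let $L_X,L_Y$ be divisors on $X,Y$. Let
$\Gamma_X,\Gamma_Y$ be $\RR$-divisors with snc support and coefficients in
$[-\theta,1-\theta]$, and let $\Delta_X,\Delta_Y$ be the reduced sums of their
components of coefficient $1-\theta$. Suppose that
\begin{enumerate}
\item\label{it:crepant}
$v(L_X+\Gamma_X-\theta K_X)=v(L_Y+\Gamma_Y-\theta K_Y)$ for every valuation $v$
on $X$, and
\item\label{it:lc}
$(X,\Delta_X)$ and $(Y,\Delta_Y)$ have the same lc places.
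\end{enumerate}
Then there are quasi-isomorphisms
\[
Rf_*\sO_X(L_X)\simeq Rg_*\sO_Y(L_Y)
\quad\text{and}\quad
Rf_*\omega_X(-L_X)\simeq Rg_*\omega_Y(-L_Y),
\]
which in degree $0$ are the identity on rational sections.
\end{theorem}

Condition \ref{it:crepant} says that the two divisors have the same pullback to
the normalization of $Z$. For $\theta=0$ no canonical divisor appears in it, and
$S$ is arbitrary. Taking $\theta=0$, $L=-\Delta$ and $\Gamma=\Delta$ gives the
first consequence.

\begin{corollary}\label{cor:godfrey}
Over any noetherian scheme $S$, the quasi-isomorphisms \eqref{eq:godfrey} hold
for all snc pairs with the same lc places, and in particular for thrifty
equivalences. If a pair has one thrifty rational resolution, then all of its
thrifty resolutions are rational.
\end{corollary}

Real coefficients give the conjecture of Bernasconi and Koll\'ar that ``G-R
vanishing holds over snc pairs'' \cite[Def.~1 and \S2.3]{BK}. They deduced it
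from a resolution hypothesis that is known in characteristic $0$ and in dimension
at most $3$.

\begin{corollary}\label{cor:bk}
Let $X$ be an excellent regular scheme with a dualizing complex, and let $B$ be
an $\RR$-divisor with snc support and coefficients in $[0,1]$. Let
$\pi\colon X'\to X$ be a log resolution of $(X,B)$. Let $D'$ be a divisor with
$D'\sim_{\pi,\RR}K_{X'}+B'$, where $B'\ge0$, $\pi_*B'\le B$, and the exceptional
coefficients of $B'$ are less than $1$. Then $R^i\pi_*\sO_{X'}(D')=0$ for $i>0$.
\end{corollary}

The parameter $\theta$ interpolates between the two halves of
\eqref{eq:godfrey}. It gives invariants for roots of the canonical bundle. It
also gives \eqref{eq:godfrey} for many equivalences that do \emph{not} preserve
lc places.

\begin{corollary}\label{cor:field}
Let $S$ be of finite type over a perfect field, and let $K_X,K_Y$ be the
divisors of one rational top form.
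\begin{enumerate}
\item If $K_X=bH_X$ and $K_Y=bH_Y$ for integral divisors $H_X,H_Y$ and an
integer $b>0$, then $Rf_*\sO_X(aH_X)\simeq Rg_*\sO_Y(aH_Y)$ for $0\le a\le b$.
\item Let $B_X,B_Y$ be $\RR$-divisors with snc support and arbitrary
coefficients such that $r^*(K_X+B_X)=s^*(K_Y+B_Y)$. Then \eqref{eq:godfrey} holds
when $\Delta_X,\Delta_Y$ are the reduced sums of the components of coefficient
$\ge1$. It also holds for the components of coefficient $>1$.
\end{enumerate}
\end{corollary}

Appendix~\ref{sec:examples} shows that hypothesis \ref{it:lc} cannot be dropped,
that the interval of coefficients cannot be enlarged, and that invariance fails
for rational $\theta$ outside $[0,1]$. (The endpoint $\theta=1$ is the second
quasi-isomorphism for $\theta=0$.) We do not know whether the case $0<\theta<1$
extends to all regular schemes.

\subsection{Overview}

Sections \ref{sec:traces} and \ref{sec:places} treat $\theta=0$. We do not look
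for a single good model dominating $X$ and $Y$. We show instead that every
unwanted cohomology class dies on a further blowup. Such a class is, up to sign,
the trace of its own action on a torsion complex. After blowing up, that complex
is built from sheaves that are flat over Cartier divisors, and these have trace
zero. The construction is canonical, so it is compatible with the group scheme of
a Kummer cover, even an inseparable one. This is what allows real coefficients in
mixed characteristic. The decomposition is a global analogue of the flattening
sequences over valuation rings of Gabber and Ramero \cite{GR}. Induction over the
strata is also the strategy of \cite{God22}, and the use of cyclic covers for
fractional divisors is standard \cite{EV92}.

Section \ref{sec:twists} is independent of these two sections and treats all
$\theta$ over a perfect field. Duality gives maps in both directions, and they
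are mutually inverse if a certain trace is multiplicative. We reduce
multiplicativity to two inequalities for log discrepancies near the diagonal of
$Y\times Y$, one for each projection, and we average these with weights $\theta$
and $1-\theta$. The reduction adapts the blowup argument of \cite{CR15}. For
Euler characteristics, the bundles $K^{a/b}$ with $0\le a\le b$ are familiar from
Hirzebruch's elliptic genera of higher level \cite{Hz88}.

The corollaries are proved in Section \ref{sec:applications}.

\section{Traces and admissible blowups}\label{sec:traces}

\subsection{Equivariant models}

In this section $X$ is the spectrum of a regular local ring with an action of
$G=\mu_n^l$. We do not assume that $n$ is invertible. Let $U\subseteq X$ be a
nonempty open set whose complement is defined by a $G$-stable ideal.

\begin{definition}
A \emph{model} is an integral $G$-stable closed subscheme $Z\subseteq\PP^N_X$,
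where $G$ acts diagonally on the coordinates, such that $Z\to X$ is an
isomorphism over $U$. A \emph{refinement} of $Z$ is the result of finitely many
blowups along $G$-stable closed subschemes disjoint from $U$.
\end{definition}

Refinements are again models. They form a directed system, as one sees by
pulling back the centers of one refinement to another.

\subsection{Flattening a torsion sheaf}

We order polynomials by their values at large integers. For fixed $N,e,m$, the
Hilbert polynomials of quotients of $\sO_{\PP^N}(-e)^{\oplus m}$, over all
fields, form a well-ordered set. Indeed, up to a fixed shift they are sums of $m$
Hilbert polynomials of subschemes of $\PP^N$, and these are well ordered by
Macaulay's theorem (see \cite{AP04}).

Let $\sH\ne0$ be a coherent sheaf on $\PP^N_B$, and let $h$ be the largest of the
finitely many Hilbert polynomials of its fibers over $B$. The part of the
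flattening stratification \cite[Lect.~8]{Mum66} that belongs to $h$ is a closed
subscheme of $B$, by semicontinuity. We call it the \emph{top flattening locus}.
The flattening stratification commutes with base change.

\begin{lemma}\label{lem:drop}
If the top flattening locus is an effective Cartier divisor $D$ with ideal
$\sI$, then every fiber of $\sI\sH$ has Hilbert polynomial less than $h$.
\end{lemma}

\begin{proof}
This is clear off $D$. Let $(A,\mathfrak m)$ be the local ring of $B$ at a point
of $D$, and let $d\in\mathfrak m$ generate $\sI$. Represent $\sH$ over $A$ by a
finitely generated graded module $\bigoplus M_j$. For $j\gg0$, a minimal
presentation of $M_j$ has $h(j)$ generators. Let $J_j$ be the ideal generated by
the entries of its matrix.

For an ideal $J\subseteq\mathfrak m$, the sheaf $\sH/J\sH$ is flat over $A/J$ if
and only if $J_j\subseteq J$ for $j\gg0$. By the universal property of $D$, this
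holds if and only if $d\in J$. Taking $J=(d)$ and then $J=d\mathfrak m$, we find
that $J_j=(d)$ for infinitely many $j$. For these $j$ the matrix is $d\Phi$,
where $\Phi$ has a unit entry. Thus $dM_j\simeq\operatorname{coker}\Phi$ needs
fewer than $h(j)$ generators.
\end{proof}

\subsection{Killing cohomology classes}

\begin{proposition}\label{prop:kill}
Let $Z$ be a model and let $i>0$. Every $\xi\in H^i(Z,\sO_Z)$ vanishes on some
refinement of $Z$.
\end{proposition}

\begin{proof}
For an $X$-scheme $B$, let $W_B=Z\times^{\mathbf L}_XB$ be the derived fiber
product, with projection $p$ to $B$. Let $\mathcal C_B$ be the stable
$\infty$-category of $\sO_{W_B}$-modules that have bounded coherent cohomology
and finite Tor dimension over $B$. For $\sK\in\mathcal C_B$ the complex
$Rp_*\sK$ is perfect. Cup product with the pullback of $\xi$ is a natural
transformation $\sK\to\sK[i]$, so we may define
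\[
t(\sK)=\tr\bigl(\xi\colon Rp_*\sK\to Rp_*\sK[i]\bigr)\in H^i(B,\sO_B).
\]
This class commutes with derived base change in $B$. It is additive in fiber
sequences, because $\xi$ acts on the whole sequence and the trace of a filtered
endomorphism is the sum of the traces on the graded pieces \cite[V.3.7]{Ill71}.

\emph{Step 1. Let $\iota\colon D\to B$ be an effective Cartier divisor, and let
$\sG$ be a coherent sheaf on $Z\times_XD$ that is flat over $D$. Then
$t(\sG)=0$.}

The Koszul complex on the $e$-th powers of the coordinates of $\PP^N$ gives a
finite right resolution of $\sG$ by sums of the sheaves $\sG(je)$ with
$1\le j\le N+1$. Taking $e\gg0$ and using additivity, we may assume that
$Rp_*\sG=\iota_*\sE$ with $\sE$ locally free on $D$. The cup product can be formed
on $Z\times_XD$, so it comes from $H^i(D,\sEnd\,\sE)$. Hence $t(\sG)$ lies in the
image of the map on $H^i$ induced by
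\[
\iota_*\sEnd\,\sE\longrightarrow R\sEnd_B(\iota_*\sE)
\xrightarrow{\ \tr\ }\sO_B .
\]
This composite is a morphism of sheaves whose source is locally killed by a
nonzerodivisor of $\sO_B$. It is therefore zero.

\emph{Step 2. Let $B$ be a refinement of $Z$, and let $\sK\in\mathcal C_B$ be
equivariant and acyclic over $U$. Then $t(\sK)$ vanishes on a refinement of $B$.}

Fix a lower bound $a$ for the Tor amplitude of $\sK$ over $B$. If $\sK\ne0$, let
$\sH=\mathcal H^m(\sK)$ be its highest nonzero cohomology sheaf, so that
$m\ge a$. It is a coherent sheaf on $Z\times_XB\subseteq\PP^N_B$. Its top
flattening locus $D$ is disjoint from $U$. It is also $G$-stable, because the
stratification commutes with pullback along the action and projection maps
$G\times B\to B$.

Blow up $D$ and replace $\sK$ by its derived pullback. This replaces $\sH$ and
$D$ by their ordinary pullbacks, so the ideal $\sI$ of $D$ is now invertible.
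Define $\sK'$ by the fiber sequence
\[
\sK'\longrightarrow\sK\longrightarrow(\sH/\sI\sH)[-m].
\]
Then $\sK'$ is equivariant and acyclic over $U$, and $t(\sK')=t(\sK)$ by Step 1.
The sheaf $\sH/\sI\sH$ has Tor amplitude in $[-1,0]$ over $B$, so its shift by
$[-m-1]$ has Tor amplitude in $[m,m+1]$. Thus $a$ is still a lower bound for the
Tor amplitude of $\sK'$. Finally, $\sK'$ has no cohomology above degree $m$, and
$\mathcal H^m(\sK')=\sI\sH$.

Now repeat the construction with $\sK'$. Locally on the base, $\sI\sH$ is a
quotient of $\sH$. So all fibers that arise in degree $m$ are quotients of one
sheaf of the form $\bigoplus\sO_{\PP^N}(-e)$. By Lemma~\ref{lem:drop} and
well-ordering, $\mathcal H^m$ vanishes after finitely many steps. We then pass to
degree $m-1$, and so on. Since the bound $a$ is preserved, the complex is zero
after finitely many steps.

\emph{Step 3.} Take $B=Z$, and let $\gamma\colon B\to W_B$ be the diagonal
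section. Since $X$ is regular, $\sO_{W_B}$ belongs to $\mathcal C_B$, and
$t(\sO_{W_B})$ is pulled back from $H^i(X,\sO_X)=0$. On the other hand,
$t(\gamma_*\sO_B)=\xi$. The fiber $\sK$ of $\sO_{W_B}\to\gamma_*\sO_B$ is
equivariant and acyclic over $U$, and $t(\sK)=-\xi$. Step 2 finishes the proof.
\end{proof}

Suppose now that $\Delta$ is an snc divisor on $X$ with $G$-stable components,
and that $U$ contains the generic points of its strata. For a model $B$, let
$\sI_B^\Delta$ be the ideal of the closure of $\Delta\cap U$ in $B$. Since $X$ is
normal, $H^0(B,\sI_B^\Delta)=H^0(X,\sO_X(-\Delta))$.

\begin{corollary}\label{cor:kill}
For every model $Z$ and every $i>0$, we have
$\varinjlim_BH^i(B,\sI_B^\Delta)=0$, where $B$ runs over the refinements of $Z$.
\end{corollary}

\begin{proof}
We use induction on the number of components of $\Delta$, starting from
Proposition~\ref{prop:kill}. Write $\Delta=D+\Delta_1$ with $D$ prime. The strict
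transform $D_B$ is a model of $D$, and every refinement of $D_Z$ arises in this
way. Define $Q_B$ by the exact sequence
\[
0\to\sI_B^{\Delta}\to\sI_B^{\Delta_1}\to\sI_{D_B}^{\Delta_1|_D}\to Q_B\to0 .
\]

We claim that $Q_B$ maps to zero on some refinement $B'$ of $B$. Since $Q_B$
vanishes on $U$, it is killed by a $G$-stable ideal $\mathfrak t$ with zero set
$B\setminus U$. Let $J$ be the ideal of $D_B$, and obtain $B'$ by blowing up
$\mathfrak t$ and then $\mathfrak t+J$. Near a point of $D_{B'}$, the ideal
$\mathfrak t\sO_{B'}$ is generated by a local section $z$ of $\mathfrak t$. The
invertible ideal $(\mathfrak t+J)\sO_{B'}$ does not vanish identically on
$D_{B'}$, so it cannot be generated by an element of $J$. It is therefore
generated by $z$.

Let $\varphi$ be a local section of $\sO_B$ whose restriction lies in
$\sI_{D_B}^{\Delta_1|_D}$. Since $zQ_B=0$, there is $\psi\in\sI_B^{\Delta_1}$
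with $z\varphi-\psi\in J$. Then $\psi/z$ is regular on $B'$ near our point, lies
in $\sI_{B'}^{\Delta_1}$, and agrees with $\varphi$ on $D_{B'}$. This proves the
claim.

The colimits of the cohomology groups of the first three terms therefore form a
long exact sequence. The result follows from the induction hypothesis for
$(X,\Delta_1)$ and $(D,\Delta_1|_D)$, together with the surjectivity of
$H^0(X,\sO_X(-\Delta_1))\to H^0(D,\sO_D(-\Delta_1))$.
\end{proof}

\section{Simple normal crossing divisors and log canonical places}
\label{sec:places}

In this section $\theta=0$. Let $X$ be integral and regular, let $L$ be a
divisor, and let $\Gamma$ be a $\mathbb Q$-divisor with snc support and
coefficients in $[0,1]$. Put $\Delta=\lfloor\Gamma\rfloor$ and $A=L+\Gamma$.

A \emph{modification} is a proper birational morphism from an integral scheme.
It is a \emph{$U$-modification} if it is an isomorphism over the dense open set
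$U$. Every $U$-modification is dominated by a blowup with center disjoint from
$U$ \cite[Thm.~2.11]{Con07}.

\subsection{Blowing up strata}

Let $\rho\colon X'\to X$ be the blowup of a stratum of $\Delta$ of codimension
$c\ge2$, with exceptional divisor $F$. Put
\[
\Gamma'=\rho_*^{-1}\Gamma+F,\qquad
\Delta'=\lfloor\Gamma'\rfloor,\qquad
L'=\rho^*L+(c-1)F .
\]
The usual charts show that $\Gamma'$ has snc support, that $(X',\Delta')$ and
$(X,\Delta)$ have the same lc places, and that generic points of strata map to
generic points of strata. Moreover,
\begin{equation}\label{eq:strata}
L'+\Gamma'=\rho^*A
\qquad\text{and}\qquad
R\rho_*\sO_{X'}(L')=\sO_X(L).
\end{equation}
The second equality holds because $R\rho_*\sO_{X'}=\sO_X$ and
$\sO_{\PP^{c-1}}(-j)$ is acyclic for $0<j<c$.

\begin{lemma}\label{lem:principal}
For every nonzero coherent ideal $I$ there is a sequence of blowups of strata
$X'\to X$ such that $I\sO_{X'}$ is principal at the generic point of every
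stratum of $(X',\Delta')$.
\end{lemma}

\begin{proof}
Let $\eta$ be the generic point of a stratum of $\Delta$. There is a smallest
ideal $J_\eta\supseteq I_\eta$ generated by monomials in the equations of the
components of $\Delta$ \cite[Prop.~2.1]{CP19}. Every monomial valuation at $\eta$
takes the same value on $I_\eta$ and $J_\eta$, since its valuation ideals are
monomial.

Extend each $J_\eta$ to a finite sum of ideals of divisors supported on
$\Delta$. Blowups of strata make these finitely many ideals invertible, by the
combinatorial algorithm of \cite{Gow05}. Let $\eta'$ be the generic point of a
stratum of $\Delta'$ lying over $\eta$, and let $m$ generate
$J_\eta\sO_{X',\eta'}$. The order of vanishing at $\eta'$ is an lc place centered
at $\eta$. It therefore takes the value $0$ on the ideal $m^{-1}I\sO_{X',\eta'}$,
which must be the unit ideal.
\end{proof}

\subsection{Sheaves defined by valuations}

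\begin{definition}
For a modification $W\to X$ and a nonempty open set $V\subseteq W$, let
$\sF_W(V)$ be the set of $\varphi\in K$ such that
\[
v(\varphi)+v(A)\ge0
\]
for all valuations $v$ centered in $V$, with strict inequality when $v$ is an lc
place of $(X,\Delta)$.
\end{definition}

Suppose that $V$ is affine and that $nA=\dv(u)$ on $V$. The weak inequalities
say that $\varphi^nu$ is integral over $\sO(V)$, since the integral closure of a
noetherian domain is the intersection of the discrete valuation rings of its
fraction field that contain it. So if $\varphi\in\sF_W(V_h)$, then some
$h^m\varphi$ satisfies the weak inequalities on $V$, and
$h^{m+1}\varphi\in\sF_W(V)$. Thus $\sF_W$ is quasi-coherent.

Testing on prime divisors gives $\sF_X\subseteq\sO_X(L)$. The reverse inclusion
holds because $v(\Gamma)\ge0$, with strict inequality at lc places. Hence every
modification $\pi\colon W\to X$ satisfies
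\begin{equation}\label{eq:h0}
\pi_*\sF_W=\sF_X=\sO_X(L).
\end{equation}

\begin{lemma}\label{lem:kummer}
Let $U\subseteq X$ be a dense open set containing the generic points of all
strata of $\Delta$. Then $\varinjlim_WR^i\pi_*\sF_W=0$ for $i>0$, where
$\pi\colon W\to X$ runs over the $U$-modifications.
\end{lemma}

\begin{proof}
All lc places are centered in $U$. So, with $V$ and $u$ as above,
\begin{equation}\label{eq:describe}
\sF_W(V)=\{\varphi\in H^0(V\cap U,\sO_X(L))\mid
\varphi^nu\text{ is integral over }\sO(V)\}.
\end{equation}
This description commutes with localization on $X$. A blowup of
$\Spec\sO_{X,x}$ with center off $U$ extends to $X$, by taking the closure of the
center. We may therefore assume that $X=\Spec R$ is local.

After multiplying by a rational function, we may also assume that $L=0$. Write
$\Gamma=\sum_{j=1}^l(a_j/n)\dv(x_j)$, where $0<a_j\le n$ and the $x_j$ are part
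of a regular system of parameters. The ring
\[
\widetilde R=R[t_1,\dots,t_l]/(t_j^n-x_j)
\]
is regular and local, and it carries an action of $G=\mu_n^l$. Let $\widetilde U$
be the preimage of $U$, and put
\[
\widetilde\Delta=\sum_{a_j=n}\dv(t_j),\qquad\lambda=\prod_jt_j^{a_j}.
\]
The generic points of the strata of $\widetilde\Delta$ lie in $\widetilde U$, and
we may take $u=\lambda^n$. The homogeneous rational functions of the same degree
as $\lambda$ are the products $\varphi\lambda$ with $\varphi\in K$. Comparing
orders along prime divisors shows that $\varphi\lambda$ is a section of
$\sO(-\widetilde\Delta)$ over the preimage of an open subset of $X$ if and only
if $\varphi$ is regular on that subset.

Let $\xi\in H^i(W,\sF_W)$, where we may take $W$ projective over $X$. The class
comes from $H^i(W,\sG)$ for a coherent subsheaf $\sG\subseteq\sF_W$. By
\eqref{eq:describe}, the $\sO_W$-subalgebra of $\operatorname{Frac}\widetilde R$
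generated by $\widetilde R$ and $\lambda\sG$ is finite and graded, and over $U$
it equals $\sO_{\widetilde U}$. Its relative spectrum $\widetilde W$ is therefore
a model of $\Spec\widetilde R$ in the sense of Section~\ref{sec:traces}, and
$\lambda\sG\subseteq\sI_{\widetilde W}^{\widetilde\Delta}$. By
Corollary~\ref{cor:kill}, the class $\lambda\xi$ vanishes on a refinement
$\widetilde B$.

The quotient $q\colon\widetilde B\to B=\widetilde B/G$ is finite, and $B$ is a
$U$-modification of $X$ dominating $W$. By \eqref{eq:describe}, the graded direct
summand of $q_*\sI_{\widetilde B}^{\widetilde\Delta}$ in the degree of $\lambda$
is contained in $\lambda\sF_B$. Projecting to this summand and dividing by
$\lambda$ shows that $\xi$ vanishes in $H^i(B,\sF_B)$.
\end{proof}

\begin{proposition}\label{prop:colimit}
For $i>0$ we have $\varinjlim_WR^i\pi_*\sF_W=0$, where $\pi\colon W\to X$ runs
over all modifications.
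\end{proposition}

\begin{proof}
We may assume that $X$ is affine. It suffices to kill a class
$\xi\in H^i(W,\sF_W)$ with $W=\Bl_IX$. Choose $X'$ as in
Lemma~\ref{lem:principal}. By \eqref{eq:strata}, the data $(L',\Gamma')$ on $X'$
define the same sheaves $\sF$ as $(L,\Gamma)$.

The open set $U\subseteq X'$ on which $I\sO_{X'}$ is invertible contains the
generic points of all strata, and the blowup of $I\sO_{X'}$ is a $U$-modification
dominating $W$. By Lemma~\ref{lem:kummer}, \eqref{eq:h0} and the Leray spectral
sequence, $\xi$ comes from $H^i(X',\sO_{X'}(L'))$ after a further modification.
This group is zero by \eqref{eq:strata}.
\end{proof}

\subsection{Invariance over a noetherian base}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\theta=0$]
Condition \ref{it:crepant} is a system of linear equations with integer
coefficients in those coefficients of $\Gamma_X$ and $\Gamma_Y$ that lie in
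$(0,1)$. Its rational solutions are dense in its real solutions. So we may assume
that $\Gamma_X$ and $\Gamma_Y$ are rational, without changing $L_X$, $L_Y$,
$\Delta_X$ or $\Delta_Y$.

By \ref{it:crepant} and \ref{it:lc}, the data on $X$ and on $Y$ define the
\emph{same} sheaf $\sF_W$ on every modification $W$ of $Z$. Let $r_W,s_W,h_W$ be
the maps from $W$ to $X,Y,S$. Consider the pairs $(W,\sG)$, where
$\sG\subseteq\sF_W$ is coherent and contains the pullbacks of $\sO_X(L_X)$ and
$\sO_Y(L_Y)$. They form a directed system under domination and inclusion. By
\eqref{eq:h0} and Proposition~\ref{prop:colimit}, the map
\begin{equation}\label{eq:ind}
\sO_X(L_X)\longrightarrow\{Rr_{W*}\sG\}_{(W,\sG)}
\end{equation}
induces an isomorphism on the colimits of the cohomology sheaves.

For $C\in D^b_{\mathrm{coh}}(X)$, the functors $\operatorname{Ext}^p(C,-)$ commute
with filtered colimits of quasi-coherent sheaves. The spectral sequences with
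terms $\operatorname{Ext}^p(C,R^qr_{W*}\sG)$ therefore give
\[
\operatorname{Hom}(C,\sO_X(L_X))=\varinjlim\operatorname{Hom}(C,Rr_{W*}\sG).
\]
In other words, \eqref{eq:ind} is an isomorphism of ind-objects of
$D^b_{\mathrm{coh}}(X)$. The same holds on $Y$.

Applying $Rf_*$ and $Rg_*$, we find that $Rf_*\sO_X(L_X)$ and $Rg_*\sO_Y(L_Y)$
are both isomorphic to the ind-object $\{Rh_{W*}\sG\}$, and hence to each other.
Now apply $Rf_*R\sHom(-,\omega_X)$ and $Rg_*R\sHom(-,\omega_Y)$ instead. By
Grothendieck duality, $Rf_*\omega_X(-L_X)$ and $Rg_*\omega_Y(-L_Y)$ are both
isomorphic to the pro-object
\[
\{Rh_{W*}R\sHom(\sG,r_W^!\omega_X)\}\simeq\{Rh_{W*}R\sHom(\sG,s_W^!\omega_Y)\}.
\]
All the maps used are the identity at the generic point.
\end{proof}

\section{Fractional canonical twists}\label{sec:twists}

In this section we work with varieties over a perfect field $k$. A
\emph{divisorial} valuation on a smooth variety $P$ is a positive integer
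multiple $w=m\ord_F$, where $F$ is a prime divisor on a normal modification $V$.
Its log discrepancy is $a_P(w)=m(1+\ord_FK_{V/P})>0$. We give the trivial
valuation log discrepancy $0$.

We use two standard facts. For an snc divisor $E$ we have $a_P(w)\ge w(E)$, with
equality exactly at the lc places of $(P,E)$ (see \cite[\S2.1]{Kol13}). The
restriction of a divisorial valuation along a dominant morphism is trivial or
divisorial, by Abhyankar's inequality and Zariski's lemma
\cite[Lem.~2.45]{KM98}.

\subsection{Restricting traces}

\begin{lemma}\label{lem:discrepancy}
Let $Y$ be smooth.
\begin{enumerate}
\item Let $P\to Y$ be smooth, let $w$ be divisorial on $P$ with restriction $v$
to $Y$, and let $h_1,\dots,h_m$ be part of a system of relative \'etale
coordinates near the center of $w$. Then $a_P(w)\ge a_Y(v)+\sum w(h_j)$.
\item If $w$ is divisorial on $Y\times Y$ with restrictions $v_1,v_2$, then
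$a_{Y\times Y}(w)\ge a_Y(v_1)+a_Y(v_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a birational morphism $Y_1\to Y$, not necessarily proper, such that $Y_1$
is smooth and the center of $v$ is a smooth divisor $F$. If $v$ is trivial, take
$Y_1=Y$ and $F=0$. Then $w$ has a center on $P_1=P\times_YY_1$, and near it
$F+\sum\dv(h_j)$ is snc. So $a_{P_1}(w)\ge v(F)+\sum w(h_j)$. Adding
$v(K_{Y_1/Y})$ gives (i). For (ii), make this choice in both factors.
\end{proof}

Let $\pi\colon V\to P$ be a normal modification of a smooth variety, and let $M$
be a Cartier divisor on $V$. The complex $\pi^!\sO_P$ lies in degrees $\ge0$,
with $\mathcal H^0=\sO_V(K_{V/P})$. Duality gives
\[
\operatorname{Hom}(R\pi_*\sO_V(M),\sO_P)=H^0(V,\sO_V(K_{V/P}-M)).
\]
In particular, such a morphism is determined by its value at the generic point.

\begin{definition}
We call $M$ \emph{mild over $P$} if $w(M)<a_P(w)$ for every divisorial $w$. In
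that case $M\le K_{V/P}$, and we write $\tau_M\colon R\pi_*\sO_V(M)\to\sO_P$ for
the unique morphism that is generically the identity.
\end{definition}

\begin{lemma}\label{lem:restrict}
Let $H\subset P$ be a smooth closed subvariety of codimension $c\ge1$, with ideal
$I$. Assume that over a neighborhood of its generic point $\pi$ is an isomorphism
and $M$ is zero. Let $\pi'\colon H'\to H$ be a normal modification with a
$P$-morphism $j\colon H'\to V$, and put $M'=j^*M$. Suppose that $M$ is mild over
$P$, that $M'$ is mild over $H$, and that
\begin{equation}\label{eq:adjunction}
w(M)<a_P(w)-c\,w(I)
\end{equation}
for all divisorial $w$ centered at a nongeneric point of $H$. Then the following
square commutes:
\[
\begin{tikzcd}
R\pi_*\sO_V(M)\arrow[r,"\tau_M"]\arrow[d,"j^*"'] & \sO_P\arrow[d]\\
R\pi'_*\sO_{H'}(M')\arrow[r,"\tau_{M'}"] & \sO_H .
\end{tikzcd}
\]
\end{lemma}

\begin{proof}
Suppose first that $c=1$. By adjunction, we must compare two maps
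$\sO_V(M)\to\pi^!\sO_H$. The complex $\pi^!\sO_H$ is the cone of
$(\pi^!\sO_P)(-\pi^*H)\to\pi^!\sO_P$. It is thus a dualizing complex of the
equidimensional scheme $\pi^*H$, and it lies in degrees $\ge0$. The associated
points of its lowest cohomology sheaf are the generic points of $\pi^*H$, so it
suffices to compare the maps there.

They agree at the generic point of the strict transform of $H$. Let $F$ be any
other component, and let $w=\ord_F$. At the generic point of $F$, the map through
$H'$ is zero, since it factors through $Rj_*\sO_{H'}(M')$. The other map is
\[
\sO_V(M)\longrightarrow\sO_V(K_{V/P})/\sO_V(K_{V/P}-\pi^*H).
\]
It is zero because \eqref{eq:adjunction} gives $w(M)\le w(K_{V/P})-w(H)$.

In general, let $\rho\colon\widetilde P\to P$ be the blowup of $H$, with
exceptional divisor $E$. Let $\widetilde V$ be the normalized blowup of $I\sO_V$,
and let $E'$ be the normalization of the component of $\widetilde V\times_VH'$
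that dominates $E$. We have
\[
a_{\widetilde P}(w)-w(E)=a_P(w)-c\,w(I).
\]
Hence the pullback of $M$ is mild over $\widetilde P$. It also satisfies
\eqref{eq:adjunction} for $E\subset\widetilde P$ along every component of the
preimage of $E$ in $\widetilde V$ other than the strict transform, since these
components do not dominate $H$. The pullback of $M'$ is mild over $E$ by
Lemma~\ref{lem:discrepancy}(i). So the square commutes for
$E\subset\widetilde P$.

Apply $R\rho_*$, use $R\rho_*\sO_{\widetilde P}=\sO_P$ and $R\rho_*\sO_E=\sO_H$,
and precompose with pullback from $V$ and $H'$. The resulting horizontal maps are
the identity at the generic points of $P$ and $H$ respectively. They are
therefore $\tau_M$ and $\tau_{M'}$.
\end{proof}

\subsection{Log discrepancies near the diagonal}

We return to the situation of Theorem~\ref{thm:main}, with $S$ of finite type
over $k$. Normalize $Z$. Since $X,Y,Z$ are normal, we may form products over the
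algebraic closure of $k$ in $K$. Then $Y\times Y$ and $Z\times Z$ are normal
varieties. Put $n=\dim Y$ and
\[
M=r^*L_X-s^*L_Y,\qquad N=r^*(K_X-L_X)-s^*(K_Y-L_Y).
\]
For a divisorial valuation $v$, define
\[
\alpha_X(v)=\theta a_X(v)+v(\Gamma_X),\qquad
\beta_X(v)=(1-\theta)a_X(v)-v(\Gamma_X),
\]
and similarly on $Y$. The bounds on the coefficients of $\Gamma_X$ show that
$\alpha_X,\beta_X\ge0$, and that $\beta_X(v)=0$ exactly when $v$ is an lc place of
$(X,\Delta_X)$. Also $\alpha_X+\beta_X=a_X>0$. Since
$v(K_X)-v(K_Y)=a_Y(v)-a_X(v)$, the hypotheses of the theorem become
\begin{equation}\label{eq:alphabeta}
\begin{gathered}
v(M)=\alpha_Y(v)-\alpha_X(v),\qquad v(N)=\beta_Y(v)-\beta_X(v),\\
\beta_X(v)=0\iff\beta_Y(v)=0 .
\end{gathered}
\end{equation}

The divisors $M$, $N$ and $M+N$ are mild over $Y$. Indeed, their values fall
short of $a_Y$ by $\beta_Y+\alpha_X$, $\alpha_Y+\beta_X$ and $a_X$ respectively,
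and these are positive by \eqref{eq:alphabeta}. By
Lemma~\ref{lem:discrepancy}(ii), the divisor
$M\boxplus N=\mathrm{pr}_1^*M+\mathrm{pr}_2^*N$ on $Z\times Z$ is mild over
$Y\times Y$.

\begin{lemma}\label{lem:diagonal}
Let $I$ be the ideal of the diagonal of $Y\times Y$, and let $w$ be a divisorial
valuation centered at a nongeneric point of the diagonal. Then
\[
w(M\boxplus N)<b,\qquad\text{where } b=a_{Y\times Y}(w)-n\,w(I).
\]
\end{lemma}

\begin{proof}
The restrictions $v_1,v_2$ of $w$ are nontrivial and have the same center on $Y$.
Choose \'etale coordinates $y_1,\dots,y_n$ near that center such that
$\Gamma_Y=\sum_{j\le l}\gamma_j\dv(y_j)$ there. Let $y_j',y_j''$ be their
pullbacks under the two projections. The differences $d_j=y_j'-y_j''$ generate
$I$ near the center of $w$. For $j\le l$, put
\[
\delta_j=v_1(y_j)-v_2(y_j),\qquad\delta_j^\pm=\max(\pm\delta_j,0).
\]

Put $h_j=y_j''$ if $j\le l$ and $\delta_j<0$, and put $h_j=d_j$ otherwise. These
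are relative \'etale coordinates for the first projection. If $\delta_j<0$, then
$w(d_j)=v_1(y_j)$, so $w(h_j)=w(d_j)+\delta_j^-$. Since $w(d_j)\ge w(I)$ for all
$j$, Lemma~\ref{lem:discrepancy}(i) gives the first of the inequalities
\begin{equation}\label{eq:two}
b\ge a_Y(v_1)+\sum\delta_j^-,\qquad b\ge a_Y(v_2)+\sum\delta_j^+.
\end{equation}
The second follows by symmetry.

The condition $-\theta\le\gamma_j\le1-\theta$ gives
\begin{equation}\label{eq:gamma}
\theta\delta_j^-+(1-\theta)\delta_j^+\ge\gamma_j\delta_j .
\end{equation}
Average the inequalities \eqref{eq:two} with weights $\theta$ and $1-\theta$.
Using \eqref{eq:gamma} and \eqref{eq:alphabeta}, we obtain
\[
b\ge\alpha_Y(v_1)+\beta_Y(v_2)
=w(M\boxplus N)+\alpha_X(v_1)+\beta_X(v_2)\ge w(M\boxplus N).
\]

Suppose that equality holds throughout. Then $\alpha_X(v_1)=\beta_X(v_2)=0$.
Moreover, \eqref{eq:gamma} is an equality for every $j$, and so is the second
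inequality of \eqref{eq:two}, because $\theta<1$. By \eqref{eq:alphabeta}, $v_2$
is an lc place of $(Y,\Delta_Y)$. Thus $a_Y(v_2)=\sum_{j\le l}v_2(y_j)$, and
$v_2(y_j)=0$ whenever $\gamma_j\ne1-\theta$. For those $j$, equality in
\eqref{eq:gamma} forces $\delta_j\le0$, so $v_1(y_j)=0$ as well. The first
inequality of \eqref{eq:two} now gives
\[
a_Y(v_1)\le a_Y(v_2)+\sum\delta_j=\sum_{j\le l}v_1(y_j)=v_1(\Delta_Y).
\]
So $v_1$ is an lc place too, and $\beta_X(v_1)=0$. Together with
$\alpha_X(v_1)=0$, this contradicts $a_X(v_1)>0$.
\end{proof}

\begin{corollary}\label{cor:mult}
The pairing
$\tau_M\otimes\tau_N\colon Rs_*\sO_Z(M)\otimes^{\mathbf L}Rs_*\sO_Z(N)\to\sO_Y$
equals the cup product followed by $\tau_{M+N}$.
\end{corollary}

\begin{proof}
By the K\"unneth formula and the uniqueness of traces,
$\tau_M\boxtimes\tau_N=\tau_{M\boxplus N}$. By Lemma~\ref{lem:diagonal}, we may
apply Lemma~\ref{lem:restrict} to $Z\times Z\to Y\times Y$, with $H$ and $H'$ the
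diagonals. The assertion is the adjoint of the resulting square under derived
restriction to $H$.
\end{proof}

\subsection{Invariance over a perfect field}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\theta>0$]
The hypotheses are symmetric in $X$ and $Y$, so $-M$ is mild over $X$. Pullback
to $Z$, followed by $\tau_M$ or $\tau_{-M}$, defines maps
\[
T\colon Rf_*\sO_X(L_X)\to Rg_*\sO_Y(L_Y),\qquad
T'\colon Rg_*\sO_Y(L_Y)\to Rf_*\sO_X(L_X).
\]
Put $C=r^!\sO_X(L_X)$, and let $\epsilon\colon Rr_*C\to\sO_X(L_X)$ be the counit.
Let $c_X\colon r^*\sO_X(L_X)\to C$ and $c_Y\colon s^*\sO_Y(L_Y)\to C$ be the maps
that are generically the identity. Thus $T'$ is pullback followed by $c_Y$ and
$\epsilon$. We claim that $Rs_*c_X$ equals the composite
\begin{equation}\label{eq:composite}
Rs_*r^*\sO_X(L_X)\xrightarrow{\tau_M}\sO_Y(L_Y)\longrightarrow
Rs_*s^*\sO_Y(L_Y)\xrightarrow{Rs_*c_Y}Rs_*C .
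\end{equation}
Indeed, $C(-s^*L_Y)\simeq(s^!\sO_Y)(-N)$. So duality identifies $(Rs_*C)(-L_Y)$
with $R\sHom(Rs_*\sO_Z(N),\sO_Y)$. Under this identification, $Rs_*c_X$
corresponds to the cup product followed by $\tau_{M+N}$, and
\eqref{eq:composite} corresponds to $\tau_M\otimes\tau_N$. The claim is therefore
Corollary~\ref{cor:mult}.

It follows that $T'T$ is obtained by applying $Rf_*$ to
\[
\sO_X(L_X)\longrightarrow Rr_*r^*\sO_X(L_X)\xrightarrow{Rr_*c_X}Rr_*C
\xrightarrow{\ \epsilon\ }\sO_X(L_X).
\]
This endomorphism of an invertible sheaf is generically the identity, so it is
the identity. By symmetry, $TT'$ is the identity too.

Replacing $L$ by $K-L$ on both sides interchanges $M$ and $N$. The conclusion of
Corollary~\ref{cor:mult} is symmetric in $M$ and $N$, so the same argument gives
the second quasi-isomorphism.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Rational pairs}

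We use the definitions of \cite[Defs.~1.5 and 1.15]{God22}. A resolution
$f\colon(X,\Delta_X)\to(S,\Delta_S)$ of a reduced pair, with
$\Delta_X=f_*^{-1}\Delta_S$ snc, is \emph{rational} if
$\sO_S(-\Delta_S)\to Rf_*\sO_X(-\Delta_X)$ is a quasi-isomorphism and
$R^if_*\omega_X(\Delta_X)=0$ for $i>0$.

\begin{proof}[Proof of Corollary~\ref{cor:godfrey}]
With $\theta=0$, $L=-\Delta$ and $\Gamma=\Delta$, condition \ref{it:crepant}
reads $0=0$. A thrifty morphism identifies the generic points of the strata of
the snc loci of its source and target, together with their local rings and
boundary components. It therefore preserves the valuations of
Definition~\ref{def:lc}. This proves the first assertion.

For the same reason, two thrifty resolutions $X$ and $Y$ of $(S,\Delta_S)$ have
the same lc places. Apply the first assertion to the closure $Z$ of the graph in
$X\times_SY$. A map from a sheaf to a complex in degrees $\ge0$ is determined by
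its effect on $\mathcal H^0$, where our isomorphism is the identity on rational
functions. So the isomorphism commutes with the maps from $\sO_S(-\Delta_S)$, and
one resolution is rational if and only if the other is.
\end{proof}

\subsection{Grauert--Riemenschneider vanishing over snc pairs}

\begin{proof}[Proof of Corollary~\ref{cor:bk}]
Since $\pi$ is birational, we can write $K_{X'}+B'-D'=\pi^*A$ for an
$\RR$-divisor $A$ with $\{A\}=\{\pi_*B'\}$. By the projection formula, we may
assume that $A=\{A\}$. Put $T=\lfloor B'\rfloor$. Then
\[
\sO_{X'}(D')\simeq\omega_{X'}(T-\lfloor\pi^*A\rfloor).
\]
Taking residues filters this sheaf by the sheaves
$\omega_W(-\lfloor\pi^*A\rfloor|_W)$, where $W$ is $X'$ or a stratum of $T$.

No component of $T$ is exceptional, and $\pi$ is a log resolution. So $W$ lies
neither in the exceptional locus nor in the support of $\pi^*A$, and it maps
birationally onto $X$ or onto a stratum of $\pi_*T$. Call the image
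$\overline W$. The divisors $A|_{\overline W}$ and $\{B'\}|_W$ have snc support and
coefficients in $[0,1)$, and
\[
\lfloor\pi^*A\rfloor|_W+\{B'\}|_W=\pi^*(A|_{\overline W}).
\]
Theorem~\ref{thm:main}, with $\theta=0$ and $S=\overline W$, gives
$R\pi_*\omega_W(-\lfloor\pi^*A\rfloor|_W)\simeq\omega_{\overline W}$. Thus no
graded piece has higher direct images.
\end{proof}

\subsection{Roots of the canonical bundle and non-klt loci}

\begin{proof}[Proof of Corollary~\ref{cor:field}]
For (i) with $a<b$, take $\theta=a/b$, $L=aH$ and $\Gamma=0$. The case $a=b$ is
the second quasi-isomorphism for $a=0$.

For (ii), let $D$ denote the reduced divisor in question on $X$ or on $Y$. Take
$\theta>0$ small, and put $L=-D$ and $\Gamma=D-\theta B$. Then
$L+\Gamma-\theta K=-\theta(K+B)$, so \ref{it:crepant} holds.

If $D$ consists of the components of coefficient $>1$, then the coefficients of
$\Gamma$ lie in $[-\theta,1-\theta)$. So \ref{it:lc} is vacuous and the theorem
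applies. If $D$ consists of the components of coefficient $\ge1$, then they lie
in $(-\theta,1-\theta]$. In that case, apply the theorem to
$(1-\theta,K-L,-\Gamma)$, for which \ref{it:lc} is again vacuous.
\end{proof}

\appendix

\section{Examples limiting the hypotheses}\label{sec:examples}

All the examples are defined over an arbitrary field $k$.

\begin{example}[Log canonical places]
We recall the first example in the appendix of \cite{God22}. Let
$Y=S=\mathbb A^2$, let $\Delta_Y$ be the union of the axes, let $X=\Bl_0Y$, and
let $\Delta_X$ be the strict transform. Take $\theta=0$, $L=-\Delta$ and
$\Gamma=\Delta$. Then \ref{it:crepant} holds, but
$R^1f_*\sO_X(-\Delta_X)\simeq k$. So \ref{it:lc} cannot be dropped.
\end{example}

\begin{example}[The range of $\theta$]
Let $\theta=a/b$ with $b\ge1$. Let $Y=S=\mathbb A^{b+1}$, and let $X=\Bl_0Y$ with
exceptional divisor $F$, so that $K_{X/Y}=bF$. The divisors $L_X=aF$ and $L_Y=0$
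satisfy \ref{it:crepant} with $\Gamma=0$. If $a<0$, then
$f_*\sO_X(aF)=\mathfrak m_0^{-a}$ is not invertible. If $a>b$, then
$R^bf_*\sO_X(aF)$ surjects onto $H^b(\PP^b,\sO(-a))\ne0$. So invariance fails for
every rational $\theta\notin[0,1]$.
\end{example}

\begin{example}[The range of the coefficients]
Let $X=Y=\PP^1$ over $S=\Spec k$, and let $E$ be a rational point. The data
$(L_X,\Gamma_X)=(0,\gamma E)$ and $(L_Y,\Gamma_Y)=(E,(\gamma-1)E)$ satisfy
\ref{it:crepant}, but $h^0(\sO)\ne h^0(\sO(E))$. Take $\gamma$ close to
$1-\theta$ but different from it. Then \ref{it:lc} is vacuous. One of the two
coefficients lies in $[-\theta,1-\theta]$, and the other lies just above or just
below this interval, according to the sign of $\gamma-(1-\theta)$. So the
interval cannot be extended at either end.
\end{example}

\end{document}
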